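\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ren}{\mathcal{R}}
\newcommand{\Rot}{\mathcal{O}}

\title[Convergence of simultaneous renormalization]{A short proof of the convergence of simultaneous renormalization of commuting circle diffeomorphisms}
\author{Claude}
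\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petkovi\'c proved that the Brun renormalizations of two commuting $C^3$ circle diffeomorphisms converge exponentially to rotations when the rotation vector is of simultaneously bounded type and summably convergent, and he deduced that the pair is $C^{1+\gamma}$ linearizable. We give a short elementary proof which runs in the opposite direction. An $L^1$ estimate shows that the conjugacy is bi-Lipschitz, the same estimate in $L^\infty$ shows that it is $C^{1+1/2}$, and convergence follows by rescaling. The only result of circle dynamics that the proof quotes is Denjoy's theorem. The rate is universal and the base point is arbitrary. The same argument covers pairs of class $C^{2+\nu}$, fast renormalizable vectors, and almost every vector.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Denjoy \cite{Denjoy} showed that a sufficiently smooth circle diffeomorphism without periodic points is topologically conjugate to a rotation. Under arithmetic hypotheses the conjugacy is smooth, by the theorems of Herman \cite{Herman} and Yoccoz \cite{Yoccoz}, and Khanin and Teplinsky \cite{KT} obtained the sharp statement for maps of class $C^{2+\nu}$. For commuting diffeomorphisms the hypothesis is placed on the rotation vector as a whole. The local theorem is due to Moser \cite{Moser}, and the global theorem, in class $C^\infty$, to Fayad and Khanin \cite{FK}.

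Petkovi\'c \cite{P} recently defined a renormalization operator for commuting pairs, based on the algorithm of Brun, and proved exponential convergence and rigidity at finite smoothness. His proof constructs tower tilings and shows that their mesh decays. It then approximates the renormalized maps by M\"obius maps and solves two recursions, for the M\"obius parameter and for the slope. Rigidity is obtained afterwards from the density of the invariant measure on the tiles, and vectors of unbounded type require a further argument along selected stages.

The purpose of this paper is to prove the same results without any of these steps. The starting point is that commutativity bounds the $L^1$ norm of $\log DW$, and not only its local oscillation, when $W$ is a short word with small translation number. These norms are summable over the scales. It follows that one small interval can be carried all over the circle with bounded change of length, so the conjugacy is bi-Lipschitz. A second use of the same estimate makes its derivative H\"older continuous. Renormalization magnifies the conjugacy at the base point, and therefore it converges.

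Several ingredients are borrowed, and all of them are proved again below. From \cite[Sections 6 and 7]{P} we take the linear growth of the variation of $\log DW$, the vanishing of its mean, the choice of a good point by averaging, and the device of applying the smallest translations first. The commutation identity \eqref{eq:symmetry} is used there too, and it is the usual compatibility condition for simultaneous cohomological equations, as in \cite{Moser}. In \cite{P} these tools give bounded distortion. Here Lemma \ref{lem:key} turns them into a bound on the derivatives of the whole group. Comparing the lengths of intervals of equal invariant mass goes back to \cite{Herman,Yoccoz}, and using different group elements at different scales to \cite{FK}. Lemma \ref{lem:nonlinearity} is a variant of Yoccoz's estimate of the nonlinearity through the Schwarzian derivative \cite{Yoccoz}, written with a degenerate form of the cross ratio distortion of \cite{KT}, and the H\"older exponent is read from a digit expansion as in \cite{KT}. Related uses of higher rank appear in the work of Deroin, Kleptsyn and Navas \cite{DKN} on Denjoy's theorem, and in that of Wilkinson and Xue \cite{WX}, who improve a H\"older conjugacy by means of the quantitative density of short words.

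\subsection*{Main results}
Fix $\nu\in(0,1]$ and put
\[
\gamma\ =\ \frac{\nu}{1+\nu},\qquad \rho\ =\ (3/4)^{\gamma}.
\]
Let $f$ and $g$ be commuting orientation preserving circle diffeomorphisms with $\nu$ H\"older second derivatives. Pairs of class $C^3$ are included, with $\nu=1$, $\gamma=1/2$ and $\rho=\sqrt3/2$. Their rotation numbers $\alpha$, $\beta$ are assumed to be rationally independent together with $1$, and we order them so that $0<\beta<\alpha<1$.

The Brun algorithm attaches to $(\alpha,\beta)$ scales $t_1(n)>t_2(n)>t_3(n)$, digits $a_{n+1}$ and heights $H(n)$. As in \cite{P}, the vector is \emph{of simultaneously bounded type} with constant $A$ if $t_1(n)\le At_3(n)$ for all $n$, and it is \emph{summably convergent} if the first of the series
\[
\Sigma\ =\ \sum_{n\ge0}t_1(n)H(n),\qquad \Sigma^\ast\ =\ \sum_{n\ge0}a_{n+1}t_1(n)H(n)
\]
converges. We write $\xi_n$ for the $n$th renormalization, $\Rot_n$ for the pair of rotations with the same rotation vector, and $d_1$ for the $C^1$ distance. The definitions are recalled in Sections \ref{sec:brun} and \ref{sec:operator}. Each theorem below contains the theorem of \cite{P} with the same letter.

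\begin{theoremA}
If $(\alpha,\beta)$ is of simultaneously bounded type and summably convergent, then there is $C$ such that, for every base point and every $n\ge0$,
\[
d_1(\xi_n,\Rot_n)\ \le\ C\rho^{\,n},
\]
and the second derivatives of the branches of $\xi_n$ are bounded by $C\rho^{\,n}$.
\end{theoremA}

\begin{theoremB}
For the same vectors, the homeomorphism $h$ which conjugates $(f,g)$ to the rotations $(R_\alpha,R_\beta)$ is a $C^{1+\gamma}$ diffeomorphism.
\end{theoremB}

The fast renormalizable vectors of \cite{P} are defined by $\Sigma^\ast<\infty$ and two further conditions, and for them convergence is obtained there along a subsequence of stages. The first condition alone gives convergence along all stages.

\begin{theoremC}
The conclusions of Theorems A and B hold whenever $\Sigma^\ast<\infty$.
\end{theoremC}

\begin{theoremD}
For Lebesgue almost every $(\alpha,\beta)$ and every pair with this rotation vector, $h$ is a $C^{1+\gamma}$ diffeomorphism and $d_1(\xi_n,\Rot_n)\le C\rho^{\,n}$.
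\end{theoremD}

The last statement is made precise in Theorem \ref{thm:topohyp}. Its analytic content is Theorem A, and the deduction is essentially the one in \cite{P}.

\begin{theoremE}
The renormalization operator is topologically hyperbolic, with contraction rate $\rho$ along the leaves covered by Theorem A.
\end{theoremE}

\subsection*{Organization}
Section \ref{sec:brun} extracts from the Brun algorithm the one arithmetic property that we need, and Section \ref{sec:operator} expresses renormalization through the conjugacy. Sections \ref{sec:realbounds} and \ref{sec:rigidity} show that the conjugacy is bi-Lipschitz and then $C^{1+\gamma}$. Theorems A, B and C are concluded in Section \ref{sec:convergence}, Theorem D in Section \ref{sec:ae}, and Theorem E in Section \ref{sec:topohyp}. Constants denoted by $C$ depend only on $f$, $g$ and $\nu$.

\section{The accelerated Brun algorithm}\label{sec:brun}

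Let $\Lambda=\Z\alpha+\Z\beta+\Z$. The \emph{length} of $s=k\alpha+l\beta+m\in\Lambda$ is $\ell(s)=|k|+|l|$.

The algorithm starts from $t(0)=(1,\alpha,\beta)$. Given $t(n)=(t_1,t_2,t_3)$, it sets $a_{n+1}=\lfloor t_1/t_2\rfloor$ and obtains $t(n+1)$ by listing $t_2$, $t_3$ and the remainder $t_1-a_{n+1}t_2$ in decreasing order. The entries always form a basis of $\Lambda$, so they stay positive and distinct, and $t_1(n+1)=t_2(n)$. The height is $H(n)=\max_i\ell(t_i(n))$.

In the decomposition $t_1+t_2+t_3=a_{n+1}t_2+(t_1-a_{n+1}t_2)+t_2+t_3$ the first of the four terms is a largest one, and the step deletes it. Hence
\begin{equation}\label{eq:decay}
t_1(n)\ \le\ 3\,(3/4)^n .
\end{equation}

\begin{definition}\label{def:ladder}
A \emph{ladder} for $(\alpha,\beta)$ is a sequence $s_n\in\Lambda$, $n\ge1$, such that
\[
2^{-n-1}\le s_n\le2^{-n}\qquad\text{and}\qquad\sum_{n\ge1}2^{-n}\ell(s_n)<\infty .
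\]
\end{definition}

\begin{lemma}\label{lem:ladder}
If $\Sigma^\ast<\infty$, then $(\alpha,\beta)$ has a ladder.
\end{lemma}

\begin{proof}
For $n\ge1$ let $m$ be the stage with $t_2(m)\le2^{-n}<t_1(m)$, which exists by \eqref{eq:decay}. Let $s_n$ be the largest multiple of $t_2(m)$ not exceeding $2^{-n}$. Then $s_n\ge2^{-n-1}$ and $\ell(s_n)\le a_{m+1}H(m)$. The numbers $2^{-n}$ that lead to a given $m$ have sum at most $2t_1(m)$, so $\sum_n2^{-n}\ell(s_n)\le2\Sigma^\ast$.
\end{proof}

A ladder gives digit expansions. Let $r\in[0,1)$ and $w_0=0$. For $n\ge1$ let $j_n\ge0$ be the largest integer such that $w_n:=w_{n-1}+j_ns_n\le r$. Then $r-w_n<s_n\le2^{-n}$. Since $r-w_{n-1}<2^{1-n}\le4s_n$, we have $j_n\le3$. Thus
\begin{equation}\label{eq:expansion}
w_n=\sum_{m\le n}j_ms_m,\qquad 0\le r-w_n<2^{-n},\qquad \ell(w_n)\le L_n:=3\sum_{m\le n}\ell(s_m).
\end{equation}
Exchanging the order of summation gives
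\begin{equation}\label{eq:summable}
\sum_{n\ge1}2^{-n}L_n\ =\ 6\sum_{m\ge1}2^{-m}\ell(s_m)\ <\ \infty .
\end{equation}

\section{The renormalization operator}\label{sec:operator}

Denjoy's theorem \cite{Denjoy} states that an orientation preserving $C^1$ circle diffeomorphism with irrational rotation number $\alpha$, whose derivative has bounded variation, is conjugate to $R_\alpha$ by an orientation preserving homeomorphism. So $hfh^{-1}=R_\alpha$ for some such $h$. The map $hgh^{-1}$ commutes with an irrational rotation, hence is a rotation, and this rotation must be $R_\beta$. Let $\psi\colon\R\to\R$ be a lift of $h^{-1}$, and define $F_s$ for $s\in\Lambda$ by
\begin{equation}\label{eq:conj}
F_s(\psi(x))\ =\ \psi(x+s).
\end{equation}
Then $F_{s+t}=F_s\circ F_t$, the maps $F_\alpha$ and $F_\beta$ are lifts of $f$ and $g$, and $F_1$ is the unit translation. So $F_s$ is the composition of an integer translation and of $\ell(s)$ \emph{letters} $F_{\pm\alpha}$, $F_{\pm\beta}$.

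We recall the renormalization of \cite{P}, where $F_{t_i(n)}$ is denoted by $u_i^{(n)}$. Fix a base point $x_0=\psi(y_0)$ and write $t_i=t_i(n)$. The interval $I_n=[x_0,F_{t_1}(x_0))$ is a fundamental domain of $F_{t_1}$. For $i=2,3$ the map $F_{t_i}$ acts on the circle $\R/\langle F_{t_1}\rangle$, and so defines a map of $I_n$ with the two branches $F_{t_i}$ and $F_{t_i-t_1}$. Rescaling $I_n$ affinely to $[0,1)$ turns these two maps into the \emph{normalized pair} $\xi_n$, and the operator is $\Ren\xi_n=\xi_{n+1}$. The distance $d_1$ of two such pairs is the largest of the uniform distances between corresponding maps, regarded as maps of $\R/\Z$, and between their piecewise derivatives.

Let $\Rot(\omega)$ be the pair of rotations of $[0,1)$ with rotation vector $\omega$, and let $\Rot_n=\Rot(t_2/t_1,t_3/t_1)$. By \eqref{eq:conj},
\begin{equation}\label{eq:zoom}
\xi_n\ =\ \Psi_n\circ\Rot_n\circ\Psi_n^{-1},\qquad
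\Psi_n(u)\ =\ \frac{\psi(y_0+t_1u)-\psi(y_0)}{\psi(y_0+t_1)-\psi(y_0)},\quad 0\le u\le1 .
\end{equation}

\section{Real bounds}\label{sec:realbounds}

In this section and the next we assume that $(\alpha,\beta)$ has a ladder, and we fix one. We write $\Delta_rv(x)=v(x+r)-v(x)$, and $\|\cdot\|_p$ is the norm of $L^p([0,1])$. The functions
\[
c_s\ =\ (\log DF_s)\circ\psi,\qquad s\in\Lambda,
\]
are continuous and $1$ periodic. The chain rule reads $c_{s+t}(x)=c_s(x+t)+c_t(x)$. Its left hand side is symmetric in $s$ and $t$, so
\begin{equation}\label{eq:symmetry}
\Delta_tc_s\ =\ \Delta_sc_t\qquad\text{for all } s,t\in\Lambda .
\end{equation}
This identity exchanges a large translation for a small one. The following lemma will be applied twice.

\begin{lemma}\label{lem:key}
Let $p\in\{1,\infty\}$, $\theta>0$ and $b\ge0$. Suppose that $\|\Delta_rc_s\|_p\le b\,r\,\ell(s)^\theta$ for all $s\in\Lambda$ and $r\ge0$. Then
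\[
\|c_{s_n}\|_p\ \le\ 2b\,2^{-n}L_n^\theta\qquad\text{for all } n\ge1 .
\]
\end{lemma}

\begin{proof}
Put $s=s_n$, an irrational number. By equidistribution the averages $\frac1kc_{ks}=\frac1k\sum_{i=0}^{k-1}c_s(\cdot+is)$ converge uniformly to $\int_0^1c_s$. Each of them has a zero, because $DF_{ks}$ has mean one. So $c_s$ has mean zero, that is, $c_s=-\int_0^1\Delta_rc_s\,dr$. For $r\in[0,1)$, \eqref{eq:expansion} and \eqref{eq:symmetry} give
\[
\|\Delta_rc_s\|_p\ \le\ \|\Delta_{w_n}c_s\|_p+\|\Delta_{r-w_n}c_s\|_p\ =\ \|\Delta_sc_{w_n}\|_p+\|\Delta_{r-w_n}c_s\|_p\ \le\ 2b\,2^{-n}L_n^\theta .
\]
Integrating in $r$ proves the lemma.
\end{proof}

We shall also use the following fact. If $v$ is monotone and $\Delta_1v$ is constant, then $v$ is the sum of a linear function and a periodic one, so
\begin{equation}\label{eq:mean}
\int_0^1\Delta_rv(x)\,dx\ =\ r\,\Delta_1v .
\end{equation}

\begin{proposition}\label{prop:lipschitz}
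There is $K$ such that $K^{-1}r\le\Delta_r\psi\le Kr$ for all $r>0$. In particular $K^{-2}\le DF_s\le K^2$ for all $s\in\Lambda$.
\end{proposition}

\begin{proof}
\emph{A good point.} Let $V$ bound the total variations of $\log Df$ and $\log Dg$ on the circle. Composition with a homeomorphism preserves variation, so by the chain rule the variation of $c_s$ over a period is at most $V\ell(s)$. Let $v_s$ be a function whose increment over any interval is the variation of $c_s$ on that interval. By \eqref{eq:mean},
\[
\|\Delta_rc_s\|_1\ \le\ \|\Delta_rv_s\|_1\ \le\ V\,r\,\ell(s).
\]
So Lemma \ref{lem:key} applies with $p=\theta=1$. The function $M_n=|c_{s_n}|+\Delta_{2^{2-n}}v_{s_n}$ therefore satisfies
\[
\|M_n\|_1\ \le\ 2V2^{-n}L_n+4V2^{-n}\ell(s_n)\ \le\ 4V2^{-n}L_n .
\]
By \eqref{eq:summable} there is a point $z$ with $M:=\sum_nM_n(z)<\infty$. By the definition of $M_n$,
\begin{equation}\label{eq:window}
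|c_{s_n}|\ \le\ M_n(z)\qquad\text{on } [z,\,z+2^{2-n}].
\end{equation}

\emph{Moving an interval.} Fix $N\ge1$ and put $\delta=2^{-N}$, $J=[z,z+2\delta]$ and $Q=e^{3M}$. Let $r\in[0,1)$ have the expansion \eqref{eq:expansion}. We move $J$ to $J+w_N$ by translating it $j_N$ times by $s_N$, then $j_{N-1}$ times by $s_{N-1}$, and so on up to $s_1$. An interval $J'$ that is about to be translated by $s_n$ has so far moved by at most $w_N-w_{n-1}<2^{1-n}$, and its length is $2\delta\le2^{1-n}$. So it lies in the interval of \eqref{eq:window}. Since $\psi(J'+s_n)=F_{s_n}(\psi(J'))$, this translation changes $\log|\psi(J')|$ by at most $M_n(z)$. As $j_n\le3$, we conclude that
\[
Q^{-1}|\psi(J)|\ \le\ |\psi(J+w_N)|\ \le\ Q\,|\psi(J)| .
\]

\emph{Comparison of lengths.} Given $x\in\R$, take for $r$ the fractional part of $x-z$. Then an integer translate of $J+w_N$ contains $[x,x+\delta]$ and is contained in $[x-\delta,x+2\delta]$. Hence, at every point,
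\[
\Delta_\delta\psi\ \le\ Q\,|\psi(J)|,\qquad \Delta_{3\delta}\psi\ \ge\ Q^{-1}|\psi(J)| .
\]
Integrating these inequalities with \eqref{eq:mean} gives $Q^{-1}\delta\le|\psi(J)|\le3Q\delta$. Substituting back, we get $\Delta_\delta\psi\le K\delta$ and $\Delta_{3\delta}\psi\ge3\delta/K$ with $K=3Q^2$, which does not depend on $N$. To finish, cover a given interval by consecutive intervals of length $\delta$, pack it with consecutive intervals of length $3\delta$, and let $N\to\infty$. The bound on $DF_s$ follows from \eqref{eq:conj}.
\end{proof}

\begin{remark}\label{rem:rankone}
Proposition \ref{prop:lipschitz} uses only that $f$ and $g$ are $C^1$ diffeomorphisms whose derivatives have bounded variation. For a single map the conclusion can fail even in class $C^2$ and for bounded type, see Li and Wang \cite{LW}. The difference is that $\Z\alpha+\Z$ contains no ladder. Indeed $w_n$ takes at least $2^n$ values in $[0,1)$, which in rank one forces $2L_n+1\ge2^n$, against \eqref{eq:summable}.
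\end{remark}

\section{Rigidity}\label{sec:rigidity}

Put $\theta=1/(1+\nu)=1-\gamma$, and let $\eta_W=D^2W/DW$ denote the nonlinearity of $W$. Now that the derivatives are bounded, the nonlinearity of $F_s$ is sublinear in the length of $s$.

\begin{lemma}\label{lem:nonlinearity}
For all $s\in\Lambda$ we have $\|\eta_{F_s}\|_\infty\le C\ell(s)^\theta$.
\end{lemma}

\begin{proof}
For $y=x+d$ with $d>0$ put
\[
E_W(x,y)\ =\ \frac{\eta_W(x)}2+\frac{DW(x)}{W(y)-W(x)}-\frac1{y-x} .
\]
From $\eta_{U\circ W}=(\eta_U\circ W)DW+\eta_W$ we get
\begin{equation}\label{eq:cocycle}
E_{U\circ W}(x,y)\ =\ E_U\big(W(x),W(y)\big)\,DW(x)+E_W(x,y).
\end{equation}
If $W$ is a translation, then $E_W=0$. If $W$ is a letter, then $|E_W(x,y)|\le Cd^\nu$. For small $d$ this follows from Taylor's formula
\[
W(y)-W(x)\ =\ DW(x)\,d\,\big(1+\tfrac12\eta_W(x)\,d+O(d^{1+\nu})\big),
\]
and for $d$ bounded away from zero all three terms of $E_W$ are bounded.

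Factor $F_s$ into a translation and $\ell(s)$ letters. Every partial composition has derivative at most $K^2$ by Proposition \ref{prop:lipschitz}, so \eqref{eq:cocycle} gives $|E_{F_s}(x,y)|\le C\ell(s)d^\nu$. By the same proposition each of the last two terms of $E_{F_s}(x,y)$ has modulus at most $K^4/d$. Therefore
\[
|\eta_{F_s}(x)|\ \le\ C\big(\ell(s)\,d^\nu+d^{-1}\big)\qquad\text{for every } d>0 .
\]
If $\ell(s)\ge1$, take $d=\ell(s)^{-\theta}$. If $\ell(s)=0$, then $F_s$ is a translation.
\end{proof}

\begin{theorem}\label{thm:rigidity}
If $(\alpha,\beta)$ has a ladder, then $\psi$ and $h$ are $C^{1+\gamma}$ diffeomorphisms.
\end{theorem}

\begin{proof}
Since $\psi$ is Lipschitz, Lemma \ref{lem:nonlinearity} gives $\|\Delta_rc_s\|_\infty\le Cr\ell(s)^\theta$. We apply Lemma \ref{lem:key} with $p=\infty$. As $L_n\le C2^n$ by \eqref{eq:summable}, it yields
\[
\|c_{s_n}\|_\infty\ \le\ C2^{-n}L_n^\theta\ \le\ C2^{-\gamma n}.
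\]
By Proposition \ref{prop:lipschitz} the periodic function $\phi=\log D\psi$ is defined almost everywhere and bounded. Differentiating \eqref{eq:conj} shows that $\Delta_s\phi=c_s$ almost everywhere, for $s\in\Lambda$. Let $0<r<1$. A digit $j_n$ of $r$ vanishes unless $s_n\le r$, and in that case $2^{-n}\le2r$. So for every $N$
\[
\|\Delta_{w_N}\phi\|_\infty\ \le\ \sum_{n\le N}j_n\|c_{s_n}\|_\infty\ \le\ C\sum_{2^{-n}\le2r}2^{-\gamma n}\ \le\ Cr^\gamma .
\]
The continuous functions $\phi_\epsilon(x)=\epsilon^{-1}\int_x^{x+\epsilon}\phi$ obey the same bound, and $w_N\to r$, so $|\Delta_r\phi_\epsilon|\le Cr^\gamma$. As $\epsilon\to0$ they converge to $\phi$ almost everywhere. Hence $\phi$ agrees almost everywhere with a $\gamma$ H\"older function. The Lipschitz map $\psi$ is a primitive of $e^\phi$, so it is $C^{1+\gamma}$ with derivative bounded below, and the same then holds for its inverse.
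\end{proof}

\section{Exponential convergence}\label{sec:convergence}

\begin{theorem}\label{thm:main}
If $(\alpha,\beta)$ has a ladder, then for every base point and every $n\ge0$
\[
d_1(\xi_n,\Rot_n)\ \le\ C\,t_1(n)^\gamma\ \le\ 3C\rho^{\,n}.
\]
If in addition $t_1(n)H(n)$ is bounded, the same estimate holds for the second derivatives of the branches of $\xi_n$.
\end{theorem}

\begin{proof}
Write $t=t_1(n)$. By the mean value theorem there is $u_\ast\in[0,1]$ such that
\[
D\Psi_n(u)\ =\ \frac{D\psi(y_0+tu)}{D\psi(y_0+tu_\ast)}\qquad\text{for all } u\in[0,1].
\]
So $|\log D\Psi_n|\le Ct^\gamma$ by Theorem \ref{thm:rigidity}. The maps $\Psi_n$ and $\Psi_n^{-1}$ fix $0$ and $1$, and hence they are within $Ct^\gamma$ of the identity in the $C^1$ norm. Rotations are isometries of $\R/\Z$ with derivative one, so \eqref{eq:zoom} gives the first inequality. The second follows from \eqref{eq:decay}.

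Each branch of $\xi_n$ is a rescaling of a map $F_s$ with $\ell(s)\le2H(n)$, and the rescaling multiplies second derivatives by $|I_n|\le Kt$. By Proposition \ref{prop:lipschitz} and Lemma \ref{lem:nonlinearity}, the second derivative of the branch has modulus at most $CtH(n)^\theta=Ct^\gamma\,(tH(n))^\theta$.
\end{proof}

\begin{proof}[Proof of Theorems A, B and C]
If $\Sigma^\ast<\infty$, then there is a ladder by Lemma \ref{lem:ladder}, and $t_1(n)H(n)\le\Sigma^\ast$. So Theorems \ref{thm:rigidity} and \ref{thm:main} give Theorem C. For a vector of simultaneously bounded type we have $a_{n+1}\le t_1(n)/t_3(n)\le A$ and therefore $\Sigma^\ast\le A\Sigma$. So Theorems A and B are special cases of Theorem C.
\end{proof}

\section{Almost every rotation vector}\label{sec:ae}

By Theorems \ref{thm:rigidity} and \ref{thm:main}, Theorem D reduces to the next lemma. Its proof is a standard second moment argument. It replaces the ergodicity of the Brun map and the negativity of its second Lyapunov exponent, which are used in \cite{P}.

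\begin{lemma}\label{lem:ae}
Lebesgue almost every $(\alpha,\beta)$ has a ladder.
\end{lemma}

\begin{proof}
Choose $(\alpha,\beta)$ uniformly in $[0,1]^2$. Fix $n\ge1$ and put $N=\lceil n2^{n/2}\rceil$. The number of coprime pairs $(k,l)\in\{1,\dots,N\}^2$ is at least $N^2(1-\sum_{d\ge2}d^{-2})\ge N^2/3$. Any two of them are the rows of a nonsingular integer matrix, and such a matrix preserves Lebesgue measure on $\R^2/\Z^2$. So the fractional parts of the corresponding numbers $k\alpha+l\beta$ are uniformly distributed and pairwise independent.

Let $X$ count those that fall in $[2^{-n-1},2^{-n}]$. The mean of $X$ is at least $n^2/6$ and its variance is at most its mean. By Chebyshev's inequality, $X=0$ has probability at most $6/n^2$. By the Borel--Cantelli lemma, almost surely for all large $n$ there is $s_n\in\Lambda\cap[2^{-n-1},2^{-n}]$ with $\ell(s_n)\le2\lceil n2^{n/2}\rceil$. The finitely many remaining $s_n$ exist because $\Lambda$ is dense, and the resulting sequence is a ladder.
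\end{proof}

\section{Topological hyperbolicity}\label{sec:topohyp}

Let $T$ be the Brun map, which is one step of the algorithm written in the coordinates $(t_2/t_1,t_3/t_1)$. It is defined whenever the new entries are positive and distinct. The \emph{type} of a vector records, for each step, the digit and the position taken by the remainder. The first $n$ symbols of the type determine a matrix $B_n\in\mathrm{GL}_3(\Z)$ which undoes the first $n$ steps, so that $t(0)=B_nt(n)$. Such a matrix is \emph{Pisot} if its eigenvalues satisfy $\lambda>1>|\lambda_2|\ge|\lambda_3|$.

Let $\mathcal N$ be the set of the normalized pairs $\xi_n$, for all pairs $(f,g)$, all base points and all $n$. Let $\mathcal N_A$ be the subset that comes from summably convergent vectors of simultaneously bounded type with constant $A$. A \emph{leaf} is the set of elements of $\mathcal N$ with a given rotation vector.

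\begin{theorem}\label{thm:topohyp}
The operator $\Ren$ is well defined on $\mathcal N$, and the following hold.
\begin{enumerate}
\item[(i)] The leaves are the classes of orientation preserving topological conjugacy fixing $0$, and $\Ren$ maps the leaf of $\omega$ into the leaf of $T\omega$.
\item[(ii)] If $\zeta,\zeta'\in\mathcal N_A$ lie on the same leaf, then $d_1(\Ren^k\zeta,\Ren^k\zeta')=O(\rho^{\,k})$.
\item[(iii)] Each leaf contains exactly one rotation pair, and $\Ren\Rot(\omega)=\Rot(T\omega)$. The type is injective on the rotation vectors of $\mathcal N_A$ and carries $T$ to the shift.
\item[(iv)] Let $T^p\omega=\omega$ and suppose that $B_p$ is Pisot. Then $\Rot(\omega)\in\mathcal N_A$ for some $A$. There is a neighbourhood $U$ of $\omega$ in the plane such that $\mathcal W=\{\Rot(\omega')\in\mathcal N\colon\omega'\in U\}$ is a local unstable manifold: each of its points has a unique backward $\Ren^p$ orbit in $\mathcal W$, and this orbit tends to $\Rot(\omega)$ exponentially. The multipliers are $\lambda/\lambda_2$ and $\lambda/\lambda_3$, where $\lambda_2$ and $\lambda_3$ are the Galois conjugates of $\lambda$.
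\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:zoom} each element of $\mathcal N$ has the form $\Psi\circ\Rot(\omega)\circ\Psi^{-1}$, where $\omega=(\omega_1,\omega_2)$ is its rotation vector and $\Psi$ is an increasing homeomorphism of $[0,1]$. The map $\Psi$ is unique because the orbit of $0$ is dense. In these coordinates \eqref{eq:zoom} says that
\[
\Ren(\omega,\Psi)\ =\ \big(T\omega,\ \Psi(\omega_1\,\cdot\,)/\Psi(\omega_1)\big).
\]
So $\Ren$ is well defined, and (i) and the first sentence of (iii) follow. Statement (ii) is Theorem A together with the triangle inequality.

The rows of $B_n^{-1}$ are the coefficients of the numbers $t_i(n)\in(0,1]$ in the basis $1,\alpha,\beta$, so $\|B_n^{-1}\|$ is comparable to $H(n)$. In particular $T$ preserves summable convergence. For a summably convergent vector, with $e_1=(1,0,0)$,
\[
t(0)\times B_ne_1\ =\ \pm(B_n^{-1})^{\top}\big(t(n)\times e_1\big)\ =\ O\big(t_1(n)H(n)\big)\ \longrightarrow\ 0 .
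\]
Thus the lines spanned by the nonzero integer vectors $B_ne_1$ converge to the line spanned by $t(0)$, and the type determines the vector. It carries $T$ to the shift by definition, which completes (iii).

In (iv) the vector $t(p)$ is a smaller multiple of $t(0)$, so $B_pt(0)=\lambda t(0)$. The characteristic polynomial of $B_p$ is a monic cubic with constant term $\pm1$ and no root $\pm1$, so it is irreducible over $\Q$. The rational relations among the entries of $t(0)$ form a proper $B_p^\top$ invariant subspace of $\Q^3$, which is therefore zero. The ratio $t_1(n)/t_3(n)$ is periodic, and since $\lambda|\lambda_2\lambda_3|=1$,
\[
t_1(n)H(n)\ =\ O\big((\lambda|\lambda_3|)^{-n/p}\big)\ =\ O\big(|\lambda_2|^{n/p}\big).
\]
Hence $\Rot(\omega)\in\mathcal N_A$ for some $A$. The first $p$ symbols are constant near $\omega$, so there $T^p$ is the projective map induced by $B_p^{-1}$. Its multipliers at $\omega$ are $\lambda/\lambda_2$ and $\lambda/\lambda_3$, and both exceed one in modulus. Its inverse therefore contracts a small ball $U$ about $\omega$, for a suitable norm, and it preserves rational independence. Together with (iii) this proves (iv).
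\end{proof}

\end{document}
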